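# Stabilization of Hermitian forms with zeros, sharp exponents, and applications to holomorphic mappings

Claude

*Autonomous unpublished manuscript*

## Introduction

We determine which bihomogeneous polynomials on $\mathbb C^n$ become squared norms after multiplication by a power of $\|z\|^2$, with no hypothesis on their zeros. For strictly positive polynomials we find how large the power must be. We then characterize the polynomials that agree with squared norms on the unit sphere, and apply this to proper mappings between balls.

Let $f(z,\bar z)$ be real-valued and homogeneous of degree $m$ in each of $z$ and $\bar z$. Quillen [Q] and Catlin and D'Angelo [CD1] proved that if $f>0$ on the sphere, then $\|z\|^{2d}f=\|h\|^2$ for some $d$ and some holomorphic polynomial mapping $h$. It is observed in [CD1] that $f\ge0$ does not suffice.

To state the exact condition, write $f=g^*Cg$. Here $g$ is a column of linearly independent holomorphic polynomials and $C$ is an invertible Hermitian matrix. For each point $p$ put
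$$E_p=\{\zeta:\ s(p)\zeta=0\text{ for every row }s\text{ of holomorphic polynomials with }sg=0\}.$$
Theorem 1 says that **some $\|z\|^{2d}f$ is a squared norm if and only if $C$ is positive definite on $E_p$ for every $p$ in the sphere.** Where $g(p)\neq0$, this just means $f(p)>0$. At the common zeros of $g$ the space $E_p$ can be larger than a line.

There are two close earlier results. Varolin [V] characterized quotients of squared norms, where the denominator may depend on $f$ and may vanish; see also [D]. His condition is the positivity of $C$ on the limits of the lines $\mathbb Cg(z)$, which is strictly weaker than ours (Example 1). Castle, Powers and Reznick [CPR] solved our problem when the matrix of coefficients is diagonal, which is the setting of Pólya's theorem. The polynomials characterized in Theorem 1 are also studied in [HL].

We turn to the exponent. Suppose $1\le f\le\kappa$ on the sphere, and put $N=m+d$. Bounds for $N$ were given by To and Yeung [TY], following Reznick [R], and by Drouot and Zworski [DZ]. The best bound in terms of $n,m,\kappa$ known to us is due to Müller-Hermes, Nechita and Reeb [MNR]. It is asymptotic to $nm(2m-1)\kappa$, and it also covers matrix-valued $f$. The recent de Finetti estimates in [JWX] concern a different normalization, by the operator norm of the matrix of coefficients.

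Theorem 2 gives the exact threshold for matrix-valued $f$, for all $n,m,\kappa$. It is determined by an extremal problem for polynomials in one variable, and it lies between $(n-1)m^2(\kappa-1)$ and $\lceil(n-1)m^2\kappa\rceil$. Theorem 3 shows that for scalar $f$ and $m\geq2$ the threshold is asymptotic to $\frac14(n-1)m^2\kappa$. We do not find the exact scalar threshold, and we claim no optimal exponent for polynomials with zeros.

In [CD1] it is deduced that every polynomial positive on the sphere agrees there with a squared norm. Theorem 4 replaces positivity by a local condition that is necessary and sufficient. As a result, a polynomial mapping that can be completed to a map between spheres near each boundary point can be completed globally, by polynomials.

Several ideas come from earlier work. Testing positivity on an ideal modulo its product with a maximal ideal is suggested by the method of pure states of Burgdorf, Scheiderer and Schweighofer [BSS]. The qualitative matrix version of the stabilization theorem appears in [CD2]. Kummer and Netzer [KN] also combine it with the compactness argument of Lemma 2, in their work on hyperbolic polynomials. The method of [R], [TY] and [MNR] inverts the transform associated with the operator $Q_0$ of Section I.3. We use instead a whole family $Q_j$, built from projections familiar from exponential de Finetti theorems [KM].

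## I. Preliminaries

### I.1 Notation and linear algebra

Throughout, $n\ge2$ and $\mathbf S$ is the unit sphere in $\mathbb C^n$, with invariant probability measure $\sigma$. We write $z\cdot w=\sum z_jw_j$ and $\langle z,w\rangle=z\cdot\bar w$. A *matrix form of degree $m$* is a Hermitian $r\times r$ matrix $F$ of polynomials homogeneous of degree $m$ in each of $z,\bar z$. When $r=1$ we say *form*. A *squared norm* is a function $\|h\|^2$, where $h$ is a holomorphic polynomial mapping. The Chebyshev polynomials are denoted by $T_m$.

Let $V_N$ be the space of symmetric tensors in $(\mathbb C^n)^{\otimes N}$, and put $H_N(z)=z^{\otimes N}$. By polarization, an operator $W$ on $V_N\otimes\mathbb C^r$ is determined by the numbers $\langle W\psi,\psi\rangle$ for $\psi=H_N(z)\otimes\xi$ and $z\in\mathbf S$. For $N=m+d$, define the Hermitian operator $W_N(F)$ by
$$\langle W_N(F)(H_N(z)\otimes\xi),\,H_N(z)\otimes\xi\rangle=\|z\|^{2d}\,\xi^*F(z)\xi .$$
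Up to a positive rescaling of the monomial basis, this is the matrix of coefficients of $\|z\|^{2d}F$.

**Lemma 1.** *We have $\|z\|^{2d}F=A^*A$ for some holomorphic polynomial matrix $A$ if and only if $W_N(F)\ge0$. If $W_N(F)>0$, we can choose $A$ so that its rows span all rows of homogeneous polynomials of degree $N$. As $N$ increases, the least eigenvalue of $W_N(F)$ does not decrease, and the largest does not increase.*

Proof. Such an $A$ is homogeneous of degree $N$. Hence $A(z)\xi=\hat A(H_N(z)\otimes\xi)$ for a linear map $\hat A$, and the equation says $W_N(F)=\hat A^*\hat A$. Taking $\hat A=W_N(F)^{1/2}$ gives the first two statements. The last holds because $W_{N+1}(F)$ is the compression of $I\otimes W_N(F)$ to $V_{N+1}\otimes\mathbb C^r$. ♠

### I.2 Positivity conditions

Let $g$ be a column of holomorphic polynomials. A *relation* is a row $s$ of holomorphic polynomials with $sg=0$. Define $E_p=E_p(g)$ as in the introduction. The module of relations is finitely generated, so there is a polynomial matrix $S$ with
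$$Sg=0,\qquad E_p=\ker S(p)\quad(p\in\mathbf S). \tag{1}$$
If the entries of $g$ are homogeneous of one degree, we can take homogeneous generators. After multiplying them by all monomials of suitable degrees, we may then assume that $S$ is homogeneous of a single degree $k\ge1$. If $g(p)\ne0$, the relations $g_ig_j-g_jg_i=0$ show that $E_p=\mathbb Cg(p)$.

The next lemma is a familiar variant of Finsler's lemma.

**Lemma 2.** *Let $c$ and $S$ be continuous matrix functions on a compact metric space. Suppose that each $c(p)$ is Hermitian and positive definite on $\ker S(p)$. Then $c+\tau S^*S$ is everywhere positive definite for large $\tau$.*

Proof. Otherwise there are points $p_j$ and unit vectors $\zeta_j$ with $\zeta_j^*c(p_j)\zeta_j+j\|S(p_j)\zeta_j\|^2\le0$. A limit point $(p,\zeta)$ satisfies $S(p)\zeta=0$ and $\zeta^*c(p)\zeta\le0$, a contradiction. ♠

We will compare Taylor series, writing $\omega$ for $\bar z$ regarded as an independent variable. Put
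$$\mathcal O_p=\mathbb C[[z-p]],\qquad \mathcal R_p=\mathbb C[[z-p,\ \omega-\bar p]].$$
On these series, $*$ conjugates coefficients, exchanges $z$ and $\omega$, and transposes matrices. We write $X(p)$ for the constant term of $X$. The rings $\mathcal O_p$ and $\mathcal R_p$ are flat over $\mathbb C[z]$ and $\mathbb C[z,\omega]$ respectively. Thus forming relations, finite intersections of ideals, and ideal quotients commutes with passing to formal series [M, §§7–8].

Call a column $u$ over $\mathcal O_p$ *minimal* if no entry lies in the ideal generated by the others. Equivalently, every relation over $\mathcal O_p$ among its entries vanishes at $p$. Any nonzero column can be written $u=Uu'$, where $u'$ is a minimal subcolumn and $U(p)$ is injective. Then $u^*au=u'^*(U^*aU)u'$. So in an expression $u^*au$ with $a(p)>0$, we may always take $u$ minimal.

**Lemma 3.** *Let $u$ be minimal.*

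*(a) If $X$ is a matrix over $\mathcal R_p$ and $u^*Xu=0$, then $X(p)=0$.*

*(b) Let $g$ be a column of holomorphic polynomials with $g=Bu$ over $\mathcal O_p$. If $B(p)$ is injective, then its range contains $E_p(g)$.*

Proof. (a) Expand the row $u^*X$ in powers of $\omega-\bar p$. Each coefficient is a relation for $u$, so $u^*X$ vanishes on $z=p$. The columns of $X|_{z=p}$ are therefore relations for $u^*$, and they vanish at $\omega=\bar p$.

(b) The matrix $B$ has a left inverse $B'$ over $\mathcal O_p$, and $(I-BB')g=0$. By flatness the rows of $I-BB'$ are combinations of polynomial relations. Hence $\zeta=B(p)B'(p)\zeta$ for $\zeta\in E_p$. ♠

### I.3 An extrapolation formula in Hilbert space

For $u\in\mathbb C^n$ define an operator on $V_N$ by
$$L(u)=\sum_{i=1}^N(\|u\|^2I-uu^*)_i,$$
where the subscript names the tensor factor acted on. For $u\in\mathbf S$ its eigenvalues are $0,1,\dots,N$. Let $\Pi_j(u)$ be the projection onto the eigenspace for $j$. Its rank is $r_j=\binom{j+n-2}{j}$. For $z\in\mathbf S$,
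$$\|\Pi_j(u)H_N(z)\|^2=\binom Nj y^j(1-y)^{N-j},\qquad y=1-|\langle z,u\rangle|^2. \tag{2}$$
Put $D=\dim V_N$ and
$$Q_j(F)=\frac D{r_j}\int_{\mathbf S}\Pi_j(u)\otimes F(u)\,d\sigma(u).$$
Schur's lemma gives $Q_j(I)=I$. Hence $-I\le F\le I$ on $\mathbf S$ implies $-I\le Q_j(F)\le I$.

**Proposition 1.** *Let $F$ be a matrix form of degree $m\le N$, and let $\psi\in V_N\otimes\mathbb C^r$. There is a real polynomial $q$ of degree at most $m$ such that*
$$q(j)=\langle Q_j(F)\psi,\psi\rangle\quad(0\le j\le N),\qquad q(1-n)=\langle W_N(F)\psi,\psi\rangle .$$

Proof. First take $\psi=H_N(z)\otimes\xi$ with $z\in\mathbf S$. Let $\phi(y)$ be the mean of $\xi^*F(u)\xi$ over the set of $u\in\mathbf S$ with $1-|\langle z,u\rangle|^2=y$. In coordinates with $z=e_1$, only the monomials $|u^\alpha|^2$ contribute, and each gives a multiple of $(1-y)^{\alpha_1}y^{m-\alpha_1}$. Thus $\phi(y)=\sum_{k\le m}\phi_ky^k$, with $\phi_0=\xi^*F(z)\xi$.

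Under $\sigma$, the variable $y$ has density proportional to $y^{n-2}$. By (2), $\langle Q_j(F)\psi,\psi\rangle$ is the mean of $\phi$ for the probability density proportional to $y^{j+n-2}(1-y)^{N-j}$. The beta integral gives
$$\langle Q_j(F)\psi,\psi\rangle=\sum_{k=0}^m\phi_k\frac{(j+n-1)_k}{(N+n)_k},\qquad (a)_k=a(a+1)\cdots(a+k-1).$$
This is a polynomial in $j$ of degree at most $m$, and its value at $j=1-n$ is $\phi_0$.

Now let $\ell_0,\dots,\ell_m$ be the Lagrange polynomials for the nodes $0,\dots,m$. We have verified the identities
$$Q_j(F)=\sum_i\ell_i(j)Q_i(F),\qquad W_N(F)=\sum_i\ell_i(1-n)Q_i(F)$$
on vectors that determine an operator. They therefore hold as operator identities, which proves the result for every $\psi$. ♠

From now on we put
$$x=(n-1)m^2/N .$$

**Lemma 4.** *Suppose $0<x\le1$. Let $q$ be a real polynomial of degree at most $m$ with $|q(j)|\le1$ for $j=0,\dots,N$. Then*
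$$q(1-n)\le1+\frac{2x}{1-2x/3}, \tag{3}$$
$$q(1-n)\le q(0)-(n-1)\big(q(1)-q(0)\big)+\frac{4x^2/3}{1-2x/5}. \tag{4}$$

Proof. Let $\delta$ be the forward difference operator. The Bernstein polynomial
$$b(y)=\sum_jq(j)\binom Njy^j(1-y)^{N-j}=\sum_k\binom Nk\delta^kq(0)\,y^k$$
has degree at most $m$, and $|b|\le1$ on $[0,1]$. For such a polynomial, V. Markov's inequality [BE] states that
$$|b^{(k)}(0)|\le \frac{2^k}{(2k-1)!!}\prod_{i<k}(m^2-i^2)\qquad(1\le k\le m).$$
Since $N\ge m^2$, we have $(m^2-i^2)/(N-i)\le m^2/N$. Therefore $|\delta^kq(0)|\le(2m^2/N)^k/(2k-1)!!$.

Newton's formula reads
$$q(1-n)=\sum_{k=0}^m(-1)^k\frac{(n-1)_k}{k!}\,\delta^kq(0).$$
Because $(n-1)_k/k!\le(n-1)^k$, the term of index $k\geq1$ is at most $(2x)^k/(2k-1)!!$ in absolute value. Comparison with geometric series, starting at $k=1$ and at $k=2$, gives (3) and (4). ♠

Let $\kappa>1$. The substitution $G=\big((\kappa+1)\|z\|^{2m}I-2F\big)/(\kappa-1)$ is a bijection from the matrix forms with $I\le F\le\kappa I$ on $\mathbf S$ to those with $-I\le G\le I$ on $\mathbf S$. Under it,
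$$W_N(F)>0\iff W_N(G)<\Big(1+\frac2{\kappa-1}\Big)I. \tag{5}$$

**Proposition 2.** *Let $F$ be a matrix form of degree $m\geq1$ with $I\le F\le\kappa I$ on $\mathbf S$. Then $W_N(F)>0$ for all $N\ge(n-1)m^2\kappa$.*

Proof. Here $x\le1/\kappa$. Proposition 1 and (3) give $W_N(G)\le\big(1+2/(\kappa-\frac23)\big)I$. Now apply (5). ♠

## II. Statement and proof of Theorem 1

Diagonalizing the matrix of coefficients of a nonzero form $f$ of degree $m$ gives $f=g^*Cg$. The entries of $g$ are linearly independent homogeneous holomorphic polynomials of degree $m$, and $C$ is constant, Hermitian and invertible.

**Theorem 1.** *Let $f=g^*Cg$ be as above. The following are equivalent.*

*1) For some $d$, the function $\|z\|^{2d}f$ is a squared norm.*

*2) Each $p\in\mathbf S$ has a neighborhood in $\mathbb C^n$ on which $f=u^*au$, where $u$ is a column of holomorphic functions and $a$ is a smooth positive definite Hermitian matrix.*

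*3) For each $p\in\mathbf S$, the matrix $C$ is positive definite on $E_p(g)$.*

*4) For all large $d$ we have $\|z\|^{2d}f=\|h\|^2$, where the components of $h$ form a basis for the part of degree $m+d$ of the ideal generated by the entries of $g$.*

Proof. Clearly 4) implies 1). If $\|z\|^{2d}f=\|h\|^2$, then 2) holds with $u=h$ and $a=\|z\|^{-2d}I$.

Assume 2). Taking Taylor series at $p$ gives $g^*Cg=u^*au$ in $\mathcal R_p$, and we may take $u$ minimal. Expand both sides in powers of $\omega-\bar p$. The coefficients on the right lie in the ideal generated by $u$. Those on the left are the polynomials $\gamma^*Cg$, where $\gamma$ runs through the Taylor coefficients of $g$ at $p$. These vectors $\gamma$ span $\mathbb C^r$, since the entries of $g$ are linearly independent. As $C$ is invertible, we conclude that $g=Bu$ for a matrix $B$ over $\mathcal O_p$.

Thus $u^*(B^*CB-a)u=0$, and Lemma 3(a) gives
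$$B(p)^*CB(p)=a(p)>0 .$$
So $B(p)$ is injective and $C$ is positive definite on its range. This range contains $E_p$ by Lemma 3(b), which proves 3).

Assume 3). Choose $S$ as in (1), homogeneous of degree $k$. By Lemma 2 there is a $\tau$ for which the matrix form
$$F=\|z\|^{2k}C+\tau S^*S \tag{6}$$
is positive definite on $\mathbf S$. Since $Sg=0$, we have $g^*Fg=\|z\|^{2k}f$.

Apply Proposition 2 to a multiple of $F$, and then Lemma 1. For all large $d$ we get $\|z\|^{2(d-k)}F=A^*A$, where the rows of $A$ span all rows of homogeneous polynomials of degree $d$. Hence $\|z\|^{2d}f=\|Ag\|^2$, and the components of $Ag$ span the part of degree $m+d$ of the ideal. Write $Ag=Ub$, where $b$ is a basis of this space and $U$ is an injective constant matrix. Then $h=(U^*U)^{1/2}b$ satisfies 4). ♠

If $f>0$ on $\mathbf S$, the ideal contains all homogeneous polynomials of large degree. Statement 4) then says that the matrix of coefficients becomes positive definite, which is the theorem of [Q] and [CD1].

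The proof is effective. If the matrix (6) satisfies $\lambda I\le F\le\Lambda I$ on $\mathbf S$ with $\lambda>0$, then every $d\ge(n-1)k^2\Lambda/\lambda$ works.

**Corollary 1.** *Suppose that $\varphi f$ is a squared norm for some real polynomial $\varphi$ that is positive on $\mathbf S$. Then $\|z\|^{2d}f$ is a squared norm for all large $d$.*

Proof. Statement 2) holds with $a=\varphi^{-1}I$. ♠

## III. Examples and the value of the exponent

**Example 1.** Let $f=|z_1|^4+c|z_1z_2|^2+|z_2|^4$ with $c\ne0$. Then $g=(z_1^2,z_1z_2,z_2^2)$ and $C=\operatorname{diag}(1,c,1)$. On $\mathbb C^2$, statement 3) holds exactly when $c>-2$. Now regard $f$ as a form on $\mathbb C^3$. Every relation vanishes at $p=(0,0,1)$, so $E_p=\mathbb C^3$, and 3) holds exactly when $c>0$. Thus for $-2<c<0$ the form is a quotient of squared norms on $\mathbb C^3$, but no denominator positive on the sphere will serve.

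**Example 2.** For $\lambda>0$ consider, on $\mathbb C^3$,
$$f=\|z\|^2(|z_1|^8+|z_2|^8)+\big(\lambda|z_3|^2+\operatorname{Re}(z_1\bar z_3)\big)|z_1z_2|^4 .$$
It is positive unless $z_1=z_2=0$. At those points of the sphere, 2) holds with $u=(z_1^4,z_2^4,z_1^2z_2^2)$. So some $d$ works.

In the matrix of coefficients of $\|z\|^{2d}f$, the principal minor for $z_1^2z_2^2z_3^{d+1}$ and $z_1^3z_2^2z_3^d$ equals $d\lambda^2-\frac14$. Hence $d\ge1/(4\lambda^2)$. With zeros present, the exponent can therefore grow faster than the reciprocal of the margin of positivity.

We next treat strictly positive forms. For $N\ge m\geq1$ put
$$M(n,m,N)=\max\{q(1-n):\ q\text{ real},\ \deg q\le m,\ |q(j)|\le1\text{ for }j=0,\dots,N\}.$$

**Theorem 2.** *Let $\kappa>1$ and $N\ge m\ge1$. The following are equivalent.*

*1) $W_N(F)>0$ for every matrix form $F$ of degree $m$, of any size, with $I\le F\le\kappa I$ on $\mathbf S$.*

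*2) $M(n,m,N)<\dfrac{\kappa+1}{\kappa-1}$.*

*The least such $N$ satisfies $(n-1)m^2(\kappa-1)<N\le\lceil(n-1)m^2\kappa\rceil$.*

Proof. Proposition 1 gives $W_N(G)\le M(n,m,N)I$ whenever $-I\le G\le I$ on $\mathbf S$. By (5), 2) implies 1).

For the converse, let $q=\sum q_ky^k$ attain the maximum. Define a matrix form of size $D$ by
$$G(u)=\sum_kq_k\|u\|^{2(m-k)}L(\bar u)^k .$$
On $\mathbf S$ its eigenvalues are the numbers $q(j)$, so $-I\le G\le I$. Let $e_\alpha$ be the orthonormal basis of $V_N$ obtained by symmetrizing the standard tensors. In this basis $L(\bar u)$ is the transpose of $L(u)$. The unit vector $\psi=D^{-1/2}\sum e_\alpha\otimes e_\alpha$ satisfies $\langle(X\otimes Y)\psi,\psi\rangle=D^{-1}\operatorname{tr}(XY^T)$. Therefore
$$\langle Q_j(G)\psi,\psi\rangle=\frac1{r_j}\int_{\mathbf S}\operatorname{tr}\big(\Pi_j(u)\,q(L(u))\big)\,d\sigma(u)=q(j).$$
Since $N\geq m$, the polynomial in Proposition 1 is $q$ itself. Hence $\langle W_N(G)\psi,\psi\rangle=M(n,m,N)$, and (5) shows that 1) implies 2).

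The upper bound for $N$ is Proposition 2. For the lower bound take $q(y)=T_m(1-2y/N)$. As $T_m$ is convex on $[1,\infty)$ and $T_m'(1)=m^2$, we get $M(n,m,N)\ge1+2x$. So 2) forces $x<1/(\kappa-1)$. ♠

For scalar forms the answer is asymptotically four times smaller. Let $N(n,m,\kappa)$ be the least $N\geq m$ such that $W_N(f)>0$ for every form $f$ of degree $m$ with $1\le f\le\kappa$ on $\mathbf S$. We omit $m=1$, where $d=0$ always works.

**Theorem 3.** *Let $m\ge2$ and $\kappa>1$. Then*
$$N(n,m,\kappa)\le\big\lceil\tfrac14(n-1)m^2(\kappa+10)\big\rceil .$$
*If $m$ is even, then $N(n,m,\kappa)>\frac14(n-1)m^2(\kappa-1)$. For every $m\ge2$,*
$$\lim_{\kappa\to\infty}\frac{N(n,m,\kappa)}{\kappa}=\frac{(n-1)m^2}4 .$$

Proof. *The upper bound.* Let $G$ be a form of degree $m$ with $|G|\le1$ on $\mathbf S$, and let $\psi\in V_N$ be a unit vector. The polynomial of Proposition 1 satisfies $q(j)=\int G\mu_j\,d\sigma$, where
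$$\mu_j(u)=(D/r_j)\|\Pi_j(u)\psi\|^2$$
is a probability density.

Let $\Psi(z)=\langle H_N(z),\psi\rangle$, a holomorphic polynomial of degree $N$. If $u,v_2,\dots,v_n$ is an orthonormal basis of $\mathbb C^n$, then the vectors $N^{-1/2}\partial_{v_i}H_N(u)$ form an orthonormal basis for the range of $\Pi_1(u)$. Hence
$$\mu_0=D|\Psi|^2,\qquad \mu_1=\frac D{N(n-1)}\sum_{i=2}^n|\partial_{v_i}\Psi|^2 .$$
Let $\nabla$ and $\Delta$ be the gradient and Laplacian of the sphere. The Euclidean Laplacian of $|\Psi|^2$ at $u$ equals $4N^2|\Psi|^2+4\sum|\partial_{v_i}\Psi|^2$. By homogeneity it also equals $\Delta|\Psi|^2+4N(N+n-1)|\Psi|^2$. Since $\mu_0$ is constant in the direction $iu$, we obtain
$$\Delta\mu_0=4N(n-1)(\mu_1-\mu_0),\qquad |\nabla\mu_0|^2=4N(n-1)\mu_0\mu_1 .$$

The Bernstein–Szegő inequality [BE] says that a real trigonometric polynomial $T$ of degree at most $l$ with $|T|\le1$ satisfies $T'^2\le l^2(1-T^2)$. Applied on great circles, it gives $|\nabla G|\le2m\sqrt{1-G^2}$. Integration by parts and the Cauchy–Schwarz inequality now yield
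$$(n-1)|q(1)-q(0)|=\frac1{4N}\Big|\int\nabla G\cdot\nabla\mu_0\,d\sigma\Big|\le\sqrt x\int\sqrt{(1-G^2)\mu_0\mu_1}\,d\sigma\le\sqrt x\,\sqrt{1-q(0)^2}.$$
Consequently
$$q(0)-(n-1)(q(1)-q(0))\le\sqrt{1+x}\le1+x/2 .$$
Put $K=\kappa+10$ and suppose $x\le4/K$. By (4),
$$q(1-n)-1\le\frac2K+\frac{64}{3K(K-8/5)}<\frac2K+\frac{22}{K(K-11)}=\frac2{\kappa-1}.$$
The upper bound follows from (5).

*A formula for $W_N$.* Identify $V_N$ with the homogeneous polynomials of degree $N$ in $\zeta$, the monomials being orthogonal with $\|\zeta^\alpha\|^2=\alpha!$. Then $H_N(z)$ corresponds to $(z\cdot\zeta)^N/\sqrt{N!}$, and $\partial_j$ is adjoint to multiplication by $\zeta_j$. Extend $W_N$ linearly to complex-valued polynomials. Testing on $H_N(z)$ shows that
$$W_N(z^\alpha\bar z^\beta)=\frac{(N-l)!}{N!}\,\zeta^\beta\partial^\alpha\qquad(|\alpha|=|\beta|=l\le N). \tag{7}$$

*The lower bound for even $m$.* Let $G$ be the form of degree $m$ that equals $T_{m/2}(2|z\cdot z|^2-1)$ on $\mathbf S$. Then $|G|\le1$ there. Suppose first that $N$ is even. We have
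$$(\partial\cdot\partial)(\zeta\cdot\zeta)^i=2i(2i+n-2)(\zeta\cdot\zeta)^{i-1}.$$
By (7), $(\zeta\cdot\zeta)^{N/2}$ is therefore an eigenvector of $W_N(|z\cdot z|^{2k})$ for $2k\le N$, with eigenvalue
$$\prod_{i=1}^k\frac{N+n-2i}{N+1-2i}=\mathbb E\,t^k .$$
Here $t\geq1$ is the reciprocal of a beta variable with parameters $(N+1)/2$ and $(n-1)/2$. Thus $W_N(G)$ has the eigenvalue
$$\mathbb E\,T_{m/2}(2t-1)\ge1+\frac{m^2}2(\mathbb E\,t-1)=1+\frac{(n-1)m^2}{2(N-1)} .$$
For odd $N$, compare with $N+1$ by Lemma 1. In both cases $W_N(G)$ has an eigenvalue at least $1+x/2$. So (5) forces $x<4/(\kappa-1)$.

*The limit.* Write $z=(z_1,z')$, and put
$$X=|z_1|^2-\|z'\|^2,\qquad Y=2\|\operatorname{Re}(\bar z_1z')\|,\qquad \theta=\pi/m .$$
On $\mathbf S$ we have $X^2+Y^2\le1$. Consider
$$\tfrac12+\tfrac14\big[T_m(X\cos\theta+Y\sin\theta)+T_m(X\cos\theta-Y\sin\theta)\big].$$
This is a polynomial in the forms $X$ and $Y^2$, which have degrees 1 and 2. It agrees on $\mathbf S$ with a form $f$ of degree $m$, and $0\le f\le1$ there. At $\cos\theta$ we have $T_m=-1$, $T_m'=0$ and $T_m''=m^2/\sin^2\theta$. Hence
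$$f(1,w)=m^2\|\operatorname{Re}w\|^2+O(\|w\|^3).$$

Let $\phi=\sum\phi_\gamma w^\gamma$ be a polynomial in $n-1$ variables with $\sum\gamma!|\phi_\gamma|^2=1$. For large $N$ form the unit vector
$$\psi_N=\sum_\gamma\phi_\gamma\,\zeta_1^{N-|\gamma|}\zeta'^{\,\gamma}\big/\sqrt{(N-|\gamma|)!}.$$
By (7), a monomial $w^a\bar w^b$ in $f(1,w)$ contributes its coefficient times $N^{-(|a|+|b|)/2}\big(\langle\partial^a\phi,\partial^b\phi\rangle+o(1)\big)$ to $\langle W_N(f)\psi_N,\psi_N\rangle$. Therefore
$$\lim_{N\to\infty}N\langle W_N(f)\psi_N,\psi_N\rangle=\frac{m^2}4\sum_{j=1}^{n-1}\big(\|(\partial_j+w_j)\phi\|^2-1\big).$$
For the normalized Taylor polynomials of $\exp(-\tau\,w\cdot w/2)$ with $0<\tau<1$, the number $\|(\partial_j+w_j)\phi\|^2$ tends to $(1-\tau)/(1+\tau)$. This is arbitrarily small for $\tau$ near 1. So the least eigenvalue $\lambda_N$ of $W_N(f)$ satisfies
$$\limsup_{N\to\infty} N\lambda_N\le-\tfrac14(n-1)m^2 .$$
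By Lemma 1, every $\lambda_N$ is negative. Applying the definition of $N(n,m,\kappa)$ to $\|z\|^{2m}+(\kappa-1)f$ gives $(\kappa-1)|\lambda_N|<1$ at $N=N(n,m,\kappa)$. Thus $N(n,m,\kappa)\to\infty$, and $\liminf N(n,m,\kappa)/\kappa\ge\frac14(n-1)m^2$. Together with the upper bound this proves the theorem. ♠

## IV. Applications to proper mappings between balls

We now drop homogeneity and work on the sphere itself.

**Theorem 4.** *Let $f(z,\bar z)$ be any real-valued polynomial. The following are equivalent.*

*1) There is a holomorphic polynomial mapping $h$ with $f=\|h\|^2$ on $\mathbf S$.*

*2) Each $p\in\mathbf S$ has a neighborhood in $\mathbf S$ on which $f=u^*au$, where $u$ is a column of functions holomorphic near $p$ and $a$ is a smooth positive definite Hermitian matrix.*

Statement 2) is automatic where $f(p)>0$, so this contains Theorem 3 of [CD1]. On the circle, 2) would reduce to $f\ge0$, so Theorem 4 is also an analogue of the Fejér–Riesz theorem. We first derive the application.

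**Corollary 2.** *Let $P$ be a nonconstant holomorphic polynomial mapping with $\|P\|\le1$ on $\mathbf S$. The following are equivalent.*

*1) There is a polynomial mapping $h$ such that $P\oplus h$ is a proper mapping between unit balls.*

*2) For each $p\in\mathbf S$ with $\|P(p)\|=1$, there is a mapping $h_p$, holomorphic near $p$, with $\|P\|^2+\|h_p\|^2=1$ on $\mathbf S$ near $p$.*

*If $P$ is homogeneous of degree $m$, these hold exactly when $\|z\|^{2m}-\|P\|^2$ is zero or satisfies statement 3) of Theorem 1.*

Proof. Apply Theorem 4 to $1-\|P\|^2$ and use the maximum principle. For the last statement put $f=\|z\|^{2m}-\|P\|^2$. If $f=\|h\|^2$ on $\mathbf S$, averaging over $z\mapsto e^{i\theta}z$ gives $f=\sum\|h_j\|^2$ there, where the $h_j$ are the homogeneous parts of $h$. So $\|z\|^{2d}f=\sum\|z\|^{2(m+d-j)}\|h_j\|^2$ for large $d$, and Theorem 1 applies. The converse follows by restricting to $\mathbf S$. ♠

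The main difficulty in Theorem 4 is to show that the ideals generated by the local columns $u$ come from one polynomial ideal. We use the following lemma.

**Lemma 5.** *Let $R$ be a Noetherian local ring with maximal ideal $\mathfrak n$, and let $J$ be an ideal. Let $\rho$ and $\Theta$ be power series in finitely many variables over $R$, and suppose some coefficient of $\rho$ lies outside $\mathfrak n$. If all coefficients of $\rho\Theta$ lie in $J$, then so do all coefficients of $\Theta$.*

Proof. We may assume that $J$ is proper and, passing to $R/J$, that $J=0$. If $\Theta\neq0$, Krull's intersection theorem gives a largest $i$ such that $\mathfrak n^i$ contains all coefficients of $\Theta$. Modulo $\mathfrak n^{i+1}$, the series $\rho\Theta$ is the product of a nonzero series over the field $R/\mathfrak n$ and a nonzero series over the vector space $\mathfrak n^i/\mathfrak n^{i+1}$. It is therefore nonzero. ♠

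**Proof of Theorem 4.** Clearly 1) implies 2). Assume 2), and assume that $f$ does not vanish identically on $\mathbf S$. Put $\mathcal T=\mathbb C[z,\omega]$ and $\rho=1-z\cdot\omega$. Extend $a$ smoothly off the sphere and take Taylor series. For each $p\in\mathbf S$ we get
$$f=u^*au+\rho Y_p\quad\text{in }\mathcal R_p,\qquad Y_p=Y_p^*,\quad a(p)>0 .$$
We take $u$ minimal and let $\mathcal J_p\subset\mathcal O_p$ be the ideal it generates.

*Step 1. A polynomial ideal contained in every $\mathcal J_p$.* Multiplying the terms of $f$ by powers of $z\cdot\omega$, we can write
$$f=f_1+\rho Y,\qquad f_1=\sum_{|\beta|=m}k_\beta(z)\,\omega^\beta,\qquad Y\in\mathcal T,$$
for some $m$. Let $\mathcal K\subset\mathbb C[z]$ be the ideal generated by the $k_\beta$. With $Z_p=Y-Y_p$ we have
$$u^*au=f_1+\rho Z_p . \tag{8}$$
The substitution $\omega\mapsto\omega/(z\cdot\omega)$ is defined on $\mathcal R_p$ and preserves $\mathcal J_p\mathcal R_p$. It sends $\rho$ to $0$ and $f_1$ to a unit times $f_1$. So $f_1\in\mathcal J_p\mathcal R_p$, and comparing coefficients in $\omega-\bar p$ gives $\mathcal K\subset\mathcal J_p$. Since $\rho(p,\omega)\not\equiv0$, Lemma 5 then gives $Z_p\in\mathcal J_p\mathcal R_p$.

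*Step 2. The module $\mathcal J_p/\mathcal K\mathcal O_p$ has finite length.* Otherwise its support contains a prime $\mathfrak q$ with $\dim\mathcal O_p/\mathfrak q=1$. Normalizing $\mathcal O_p/\mathfrak q$, we find a nonconstant formal curve $\gamma(s)=\sum\gamma_ks^k$, with $\gamma_0=p$, such that $\mathfrak q$ is the kernel of $b\mapsto b(\gamma(s))$. By Nakayama's lemma there is a nonzero additive map $\ell:\mathcal J_p\to\mathbb C((s))$ that vanishes on $\mathcal K$ and satisfies $\ell(bv)=b(\gamma(s))\ell(v)$. Multiplying $\ell$ by a power of $s$, we arrange that $\zeta(s)=\ell(u)$ is a column of power series with $\zeta(0)\ne0$.

Expand (8) in powers of $\omega-\bar p$ and apply $\ell$ to each coefficient. This gives
$$u^*(\omega)\,a(\gamma(s),\omega)\,\zeta(s)=\rho(\gamma(s),\omega)\,\Theta(s,\omega)$$
for a power series $\Theta$. Conjugate, writing $t$ for $\bar s$ and $\bar\gamma(t)=\sum\bar\gamma_kt^k$:
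$$\zeta^*(t)\,a(z,\bar\gamma(t))\,u(z)=\rho(z,\bar\gamma(t))\,\Theta^*(z,t)\quad\text{in }\mathcal O_p[[t]]. \tag{9}$$

Put $\rho_\gamma(s,t)=\rho(\gamma(s),\bar\gamma(t))$. For $k\ge1$ its coefficient of $s^kt^k$ is $-\|\gamma_k\|^2$, so $\rho_\gamma\ne0$. Thus some coefficient of $\rho(z,\bar\gamma(t))$ lies outside $\mathfrak q$. Apply Lemma 5 to (9) over the localization of $\mathcal O_p$ at $\mathfrak q$. It shows that the coefficients of $\Theta^*$ lie in $\mathcal O_p\cap(\mathcal J_p)_{\mathfrak q}$. This ideal is finitely generated, so a single $b\notin\mathfrak q$ multiplies it into $\mathcal J_p$. Multiply (9) by $b$ and apply $\ell$ again:
$$b(\gamma(s))\ \zeta^*(t)\,a(\gamma(s),\bar\gamma(t))\,\zeta(s)=\rho_\gamma(s,t)\,\ell(b\Theta^*)\quad\text{in }\mathbb C[[s,t]].$$
Since $\zeta(0)^*a(p)\zeta(0)>0$, the left side is a unit times a power $s^e$. So $\rho_\gamma$ divides $s^e$. By Hermitian symmetry it also divides $t^e$, and hence it is a unit. But $\rho_\gamma(0,0)=0$, a contradiction.

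*Step 3. A polynomial ideal generating every $\mathcal J_p$.* Put
$$\mathcal I=\{v\in\mathbb C[z]:\ v\in\mathcal J_p\text{ for all }p\in\mathbf S\}.$$
It contains $\mathcal K$. We claim that $\mathcal I\mathcal O_p=\mathcal J_p$.

Let $\mathfrak m\subset\mathbb C[z]$ be the maximal ideal of $p$. By Step 2, $\mathfrak m^e\mathcal J_p\subset\mathcal K\mathcal O_p$ for some $e$. Let $\mathcal K'=(\mathcal K:\mathfrak m^e)$. Flatness and the equality $\mathcal O_p=\mathbb C[z]+\mathfrak m^e\mathcal O_p$ give
$$\mathcal J_p\subset\mathcal K'\mathcal O_p=\mathcal K'+\mathcal K\mathcal O_p .$$
So each element of $\mathcal J_p$ is congruent modulo $\mathcal K\mathcal O_p$ to some $v\in\mathcal K'\cap\mathcal J_p$. At any other point $p'\in\mathbf S$, the ideal $\mathfrak m$ generates $\mathcal O_{p'}$, and so $v\in\mathcal K\mathcal O_{p'}\subset\mathcal J_{p'}$. Thus $v\in\mathcal I$, which proves the claim.

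We also note that the variety of each associated prime of $\mathbb C[z]/\mathcal I$ meets $\mathbf S$. Indeed, such a prime has the form $(\mathcal I:v)$ with $v\notin\mathcal J_p$ for some $p\in\mathbf S$, and its elements must then vanish at $p$.

*Step 4. A global representation.* Put $\mathcal L=\mathcal I\mathcal T+\mathcal I^*\mathcal T$ and $\theta=Y-Y^*$. Since $f=f^*$, we have $\rho\theta=f_1^*-f_1\in\mathcal L$. For each $p\in\mathbf S$ we also have $\theta=Z_p-Z_p^*\in\mathcal L\mathcal R_p$. Thus the ideal $(\mathcal L:\theta)$ contains $\rho$, and by flatness it has no zero of the form $(p,\bar p)$ with $p\in\mathbf S$.

Suppose $\theta\notin\mathcal L$. Then $(\mathcal L:\theta)$ lies in an associated prime of
$$\mathcal T/\mathcal L=\mathbb C[z]/\mathcal I\ \otimes_{\mathbb C}\ \mathbb C[\omega]/\mathcal I^* .$$
Every such prime is the ideal of a product $V\times\overline{V'}$, where $V$ and $V'$ are varieties of associated primes of $\mathbb C[z]/\mathcal I$ [M, Theorem 23.2]. Choose $p\in V\cap\mathbf S$ and $p'\in V'\cap\mathbf S$. Then $\rho(p,\bar p')=0$, that is, $\langle p,p'\rangle=1$. This forces $p=p'$, so $(p,\bar p)$ is a zero of $(\mathcal L:\theta)$, a contradiction.

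Hence $\theta=\theta_1+\theta_2$ with $\theta_1\in\mathcal I\mathcal T$ and $\theta_2\in\mathcal I^*\mathcal T$. Then
$$f_1+\rho\theta_1=f_1^*-\rho\theta_2\in\mathcal I\mathcal T\cap\mathcal I^*\mathcal T=\mathcal I\mathcal I^*\mathcal T .$$
The last equality holds because $\mathcal T$ is a tensor product over a field. Let $g$ be a column of generators of $\mathcal I$. We have shown that $f\equiv g^*cg$ modulo $\rho$ for a matrix $c$ over $\mathcal T$. Replacing $c$ by $(c+c^*)/2$, we take it Hermitian.

*Step 5. Positivity.* Fix $p\in\mathbf S$. By Step 3, $g=Bu$ and $u=B'g$ over $\mathcal O_p$. Minimality gives $B'(p)B(p)=I$, so $B(p)$ is injective. Moreover
$$u^*(B^*cB-a)u=\rho Z$$
for some $Z=Z^*\in\mathcal R_p$. Lemma 5 gives $Z\in\mathcal I\mathcal R_p$, and so also $Z\in\mathcal I^*\mathcal R_p$. By flatness $Z\in\mathcal I\mathcal I^*\mathcal R_p$, that is, $Z=u^*Xu$ for some matrix $X$.

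Lemma 3(a), applied to $B^*cB-a-\rho X$, gives $B(p)^*c(p)B(p)=a(p)$. By Lemma 3(b), $c(p)$ is positive definite on $E_p(g)$. With $S$ as in (1), Lemma 2 provides a polynomial matrix $F=c+\tau S^*S$ that is positive definite on $\mathbf S$. It satisfies $f=g^*Fg$ there.

*Step 6. Homogenization.* We finish with the device used in [CD1] for positive functions. Let $l\ge2$ bound the degree of $F$ in $z$. On $\mathbb C^{n+1}$ consider the matrix form
$$|z_0|^{2l}F(z/z_0)+\tau'(\|z\|^2-|z_0|^2)^2(\|z\|^2+|z_0|^2)^{l-2}I .$$
The first term is positive definite where $\|z\|=|z_0|\neq0$. By Lemma 2, the sum is positive definite on the unit sphere of $\mathbb C^{n+1}$ for large $\tau'$. By Proposition 2 and Lemma 1, its product with some $(\|z\|^2+|z_0|^2)^d$ equals $A^*A$ for a holomorphic polynomial matrix $A(z_0,z)$. Setting $z_0=1$ and $z\in\mathbf S$ gives $2^dF=A^*A$. Therefore $f=\|2^{-d/2}A(1,z)g(z)\|^2$ on $\mathbf S$. ♠
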